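\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\AAinf}{\mathbb{A}_{\mathrm{inf}}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Fil}{\mathrm{Fil}}
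\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}

\title{Logarithmic de Rham comparison for quasi-compact rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a Zariski open subset of a quasi-compact, quasi-separated rigid space over a $p$-adic field. Its geometric $p$-adic \'etale cohomology is usually infinite dimensional, and may contain Galois representations that are not Hodge--Tate. We prove that every continuous finite dimensional Galois quotient of it is nevertheless de Rham. When $U$ is the complement of a strict simple normal crossing divisor in a smooth quasi-compact space, we identify the filtered de Rham module of the quotient with a canonical subquotient of logarithmic de Rham cohomology. No properness, overconvergence or finiteness of cohomology is assumed. For proper spaces we recover the comparison theorem of Li and Pan.
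\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tate \cite{Tate} asked whether the $p$-adic \'etale cohomology of a proper smooth rigid space has a Hodge-like decomposition. Scholze \cite{Sch} answered this by proving the de Rham comparison theorem for such spaces. Li and Pan then allowed a divisor at infinity. To state their result, let $k$ be a $p$-adic field, $C$ its completed algebraic closure, and $G$ its absolute Galois group.

\begin{theorem}[{Li--Pan \cite[Theorem 1.3]{LP}}]\label{LP}
Suppose that $X$ is proper and smooth over $k$, that $D\subset X$ is a strict simple normal crossing divisor, and that $U=X\setminus D$. There is a filtered $G$-equivariant isomorphism
\[
H^n_{\et}(U_C,\Z_p)\otimes_{\Z_p}B_{\dR}\cong H^n(X,\Omega^\bullet_X(\log D))\otimes_k B_{\dR},
\]
and the spectral sequence
\begin{equation}\label{ss}
E_1^{i,j}=H^j(X,\Omega^i_X(\log D))\Longrightarrow H^{i+j}(X,\Omega^\bullet_X(\log D))
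\end{equation}
degenerates. Consequently $H^n_{\et}(U_C,\Z_p)\otimes C\cong\bigoplus_i E_1^{i,n-i}\otimes_k C(-i)$.
\end{theorem}

Diao, Lan, Liu and Zhu \cite{DLLZ2} proved this with de Rham coefficients, and Lan, Liu and Zhu \cite{LLZ} added support conditions. In these results $X$ is still proper.

Less is known without properness. Guo, Kubrak and Prikhodko \cite{GKP} obtain crystalline representations from smooth integral models whose de Rham cohomology is finitely generated in a range of degrees. Colmez--Nizio{\l} \cite{CN1} and Bosco \cite{Bosco} express pro-\'etale cohomology through Hyodo--Kato and de Rham complexes. From this, Colmez and Nizio{\l} \cite{CN2} recover de Rham cohomology from the Galois module, for overconvergent spaces with finite dimensional de Rham cohomology satisfying a slope condition, and for Stein spaces. A derived statement for compactly supported cohomology of partially proper spaces is proved in \cite{CGLN}. For a general quasi-compact space, however, both sides of Theorem \ref{LP} are infinite dimensional, and de Rham cohomology is not Hausdorff.

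The $H^1$ of the closed unit disc already contains finite dimensional representations that are not Hodge--Tate (Example \ref{ex:sub}). Our main theorem says that, in contrast, every finite dimensional \emph{quotient} satisfies a comparison theorem.

\begin{theorem}\label{main}
Let $X$ be a smooth, quasi-compact and quasi-separated rigid space over $k$, let $D\subset X$ be a strict simple normal crossing divisor, and put $U=X\setminus D$. For each $n$ there is a canonical $k$-subspace
\[
\Sigma\subset H^n(X,\Omega_X^\bullet(\log D))
\]
with the following property. Let $\lambda\colon H^n_{\et}(U_C,\Z_p)\to T$ be any $G$-equivariant $\Z_p$-linear surjection onto a finite free $\Z_p$-module, and put $V=T[1/p]$.
\begin{enumerate}
\item The representation $V$ is de Rham.
\item The map $\lambda$ induces a canonical surjection $\lambda_{\dR}\colon\Sigma\to D_{\dR}(V)$, which sends $\Sigma\cap\Fil^i$ onto $\Fil^iD_{\dR}(V)$ for all $i$. Thus there is a filtered $G$-equivariant isomorphism
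\[
V\otimes_{\Q_p}B_{\dR}\cong(\Sigma/\ker\lambda_{\dR})\otimes_kB_{\dR}.
\]
\item We have $V\otimes C\cong\bigoplus_iQ^i\otimes_kC(-i)$, where $Q^i$ is a subquotient of the term $E_\infty^{i,n-i}$ of \eqref{ss}.
\end{enumerate}
If $X$ is proper, then $\Sigma$ is the whole de Rham cohomology group, and $\lambda_{\dR}$ is bijective for $V=H^n_{\et}(U_C,\Z_p)[1/p]$.
\end{theorem}

The first assertion needs no smoothness either.

\begin{theorem}\label{singular}
Let $U$ be Zariski open in an arbitrary quasi-compact and quasi-separated rigid space over $k$. If $T$ is a finite free $G$-equivariant quotient of $H^n_{\et}(U_C,\Z_p)$, then $T[1/p]$ is de Rham.
\end{theorem}

Quasi-compactness cannot be removed: without it, every Galois lattice occurs as a quotient (Example \ref{ex:qc}). Like \cite{LP}, we treat constant coefficients only.

The proof has two main steps. The first replaces Scholze's primitive comparison theorem, which fails here. We show that $\lambda$ extends to the saturated span of the \'etale classes inside $\Ainf$-cohomology. This elaborates the fact, basic to Fontaine's theory of almost $C$-representations \cite{Fon03}, that $C$ has no nonzero continuous finite dimensional Galois quotient.

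This step only exhibits $V\otimes C$ as a subquotient of a completed tensor product. That is not enough, because a Galois stable subspace of a completed tensor product with $C$ need not be defined over $k$; compare the kernel of the $p$-adic Fourier transform \cite{FdM}. The second step shows that the saturated span contains enough classes defined over the Breuil--Kisin ring. For this we combine Tate's idea of normalized traces with Fontaine's \'etale $\varphi$-modules \cite{Fon90}, over the Kummer tower as in \cite{Kisin}. These classes have Galois orbits of finite dimensional span modulo each power of $t$, and this forces them to come from de Rham cohomology.

The paper is organized as follows. Section \ref{s2} reduces to finite diagrams of semistable affinoids and recalls their logarithmic prismatic cohomology. Sections \ref{s3} and \ref{s4} carry out the two steps above. Section \ref{s5} relates the de Rham period sheaf to logarithmic forms. In Section \ref{s6} we prove the theorems and give the examples.

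\subsection*{Notations and Conventions}
The field $k$ is complete and discretely valued of characteristic $0$, with perfect residue field $\kappa$ of characteristic $p$. Fix a uniformizer $\pi$, a system $\pi^\flat\in C^\flat$ of its $p$-power roots, and a system $\epsilon\in C^\flat$ of primitive $p$-power roots of unity. Define $\tau\colon G\to\Z_p$ by $g\pi^\flat=\epsilon^{\tau(g)}\pi^\flat$, and let $G_\infty$ be the stabilizer of $\pi^\flat$. Let $\fm$ be the maximal ideal of $\cO_{C^\flat}$, and put
\[
W=W(C^\flat),\qquad \Ainf=W(\cO_{C^\flat}),\qquad I=W(\fm),\qquad u=[\pi^\flat].
\]
Let $\fS=W(\kappa)[[u]]\subset\Ainf$. The Eisenstein polynomial $E\in\fS$ of $\pi$ generates the kernel of $\theta\colon\Ainf\to\cO_C$ and is a unit in $W$. The group $G_\infty$ is the absolute Galois group of $\kappa((u))$. Almost mathematics refers to the elements $u^{1/p^i}$. We write $t=\log[\epsilon]$ and $B^{[a,b)}=t^aB^+_{\dR}/t^bB^+_{\dR}$.

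For a $\Z_p$-module $M$, we denote by $M\ho W$ the $H^0$ of the derived $p$-completion of $M\otimes_{\Z_p}W$, and likewise with a principal ideal of $\Ainf$ in place of $W$. This is right exact in $M$, and is the usual completion if $M$ is torsion free. A map from $M\otimes W$ to a derived $p$-complete module extends uniquely to it.

We use the pro-Kummer \'etale site of \cite{DLLZ1}. It carries the sheaves $\widehat\Z_p$, $\AAinf$, $\WW=W(\widehat{\cO}^\flat)$, $\BB_{\dR}$ and $\BB^{[a,b)}=\Fil^a\BB_{\dR}/\Fil^b\BB_{\dR}$. \'Etale cohomology with $\Z_p$-coefficients is the cohomology of $R\varprojlim_m R\Gamma(-,\Z/p^m)$. It surjects onto the ordinary inverse limit, so our theorems hold for that convention too. By purity \cite[Theorem 4.6.1]{DLLZ1}, in the situation of Theorem \ref{main} we have $H^n_{\et}(U_C,\Z_p)=H^n(X_C,\widehat\Z_p)$.

\section{Preliminaries}\label{s2}

\subsection{Semistable coverings}

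\begin{definition}
A \emph{standard pair} is a product $Y'\times\mathbb{D}^r$ with the divisor $z_1\cdots z_r=0$, where $\mathbb{D}^r$ is the closed polydisc and $Y'$ is the generic fiber of an affine formal scheme \'etale over
\[
\mathrm{Spf}\ \cO_k\langle x_0,\dots,x_s,x_{s+1}^{\pm1},\dots,x_e^{\pm1}\rangle/(x_0\cdots x_s-\varpi)
\]
for some nonzero nonunit $\varpi\in\cO_k$. A \emph{standard diagram} $Y=(Y_m,D_m)_{0\le m\le N}$ is a truncated semi-simplicial log rigid space whose terms are finite disjoint unions of standard pairs. Its cohomology is that of the associated total complex.
\end{definition}

These notions are stable under finite extensions of $k$.

\begin{lemma}\label{cover}
Fix $n$. After a finite Galois extension of $k$, the following hold.
\begin{enumerate}
\item A pair $(X,D)$ as in Theorem \ref{main} has a strict \'etale hypercovering, truncated at level $n+2$, which is a standard diagram.
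\item For $U$ as in Theorem \ref{singular}, there is a standard diagram $Y$ with a $G$-equivariant isomorphism $H^n_{\et}(U_C,\Z_p)\cong H^n(Y_C,\widehat\Z_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Locally $(X,D)$ is the product of a smooth affinoid and a polydisc with its coordinate hyperplanes \cite[Theorem 1.18]{Kiehl}. By Hartl's theorem \cite{Hartl}, after a finite extension of $k$, a smooth quasi-compact space has a surjective \'etale covering by a quasi-compact space with strictly semistable model. So $(X,D)$ has an \'etale covering by finitely many standard pairs. Apply this successively to the coskeleta, as in \cite[6.2]{Del}. Only finitely many extensions of $k$ are needed.

(2) Use the same induction over the ambient space, with one more step at each level. Take the reduced union of the irreducible components of the coskeleton that meet the preimage of $U$. Resolve it so that the complement of this preimage becomes a strict simple normal crossing divisor \cite{Temkin}. Then cover by standard pairs. The spaces $Y_m\setminus D_m$ form a truncated $v$-hypercovering of $U$. \'Etale cohomology with coefficients in $\Z/p^m$ satisfies $v$-descent \cite[Section 14]{ECD}, and purity on each $Y_m$ finishes the proof.
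\end{proof}

In case (1), the cohomology of $Y$ agrees with that of $X$ in degree $n$ for every sheaf we use. \emph{From now until Subsection \ref{s62} we fix a standard diagram $Y$ and a degree $n$. We write $H=H^n(Y_C,\widehat\Z_p)$, and fix a $G$-equivariant surjection $\lambda\colon H\to T$ with $T$ finite free.} The action on $T$ is continuous, because $H/p^m$ embeds in the discrete module $H^n(Y_C,\Z/p^m)$.

\subsection{Logarithmic prismatic cohomology}

A standard pair $Y_0$ has the formal model $\mathrm{Spf}\,\cO^+(Y_0)$, with log structure generated by $\pi$, the $x_i$ and the $z_i$. This is fine, saturated and log smooth over $(\cO_k,\pi^{\mathbb N})$, with reduction of Cartier type. By log regularity, the log structure consists of the functions invertible away from the special fiber and the divisor \cite[Theorem 11.6]{Kato}. Hence every morphism of standard pairs extends uniquely to the log models.

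Give $(\fS,(E))$ the prelog structure $u^{\mathbb N}$. For a bounded integral prelog prism $B$ over it, let $\Delta_B$ be the log prismatic cohomology, relative to $B$, of the base change of the model of $Y$ to $B/E$. It is functorial in $B$ together with the morphism from $\mathrm{Spf}(B/E)$ to the log formal scheme $\mathrm{Spf}\,\cO_k$. Put $\Delta=\Delta_{\fS}$. For a profinite set $S$, let $A_S=\mathrm{Cont}(S,\Ainf)$, with the prelog structure of Teichm\"uller lifts of nowhere vanishing functions $S\to\cO_{C^\flat}$. Evaluation on the perfect log prisms attached to log affinoid perfectoid objects gives natural $\varphi$-equivariant maps
\begin{equation}\label{eval}
\Delta_{A_S}\longrightarrow R\Gamma(Y_C\times S,\AAinf).
\end{equation}

\begin{theorem}[Koshikawa \cite{Kos}, Koshikawa--Yao \cite{KY}]\label{KY}
The complex $\Delta$ is bounded and derived $(p,u)$-complete, and has the following properties.
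\begin{enumerate}
\item \textup{(Base change)} $\Delta\ho^L_{\fS}B\cong\Delta_B$.
\item \textup{(Isogeny)} The cone of $\varphi^*\Delta\to\Delta$ is killed by a power $E^r$ in the derived category.
\item \textup{(\'Etale comparison)} For $S$ a point, \eqref{eval} induces isomorphisms
\[
(\Delta_{\Ainf}[1/E]/p^m)^{\varphi=1}\cong R\Gamma(Y_C,\WW/p^m)^{\varphi=1}=R\Gamma(Y_C,\Z/p^m),
\]
where fixed points are derived.
\end{enumerate}
\end{theorem}

These are the logarithmic versions of theorems of Bhatt and Scholze \cite{BS}. They are proved for a single log smooth formal scheme with reduction of Cartier type. They pass to $Y$ because its cohomology is a finite limit.

\subsection{Galois cohomology}

\begin{lemma}\label{trace}
Let $\mathfrak b'\subset\mathfrak b\subset C^\flat$ be open discs around $0$, and let $G'\subset G$ be open. Every $G'$-invariant homomorphism $\rho\colon\mathfrak b/\mathfrak b'\to\F_p$ is zero.
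\end{lemma}

\begin{proof}
Let $b\in\mathfrak b$. Changing $b$ by an element of $\mathfrak b'$, we may assume that it lies in a finite separable extension $F$ of $\kappa((u))$ whose absolute Galois group is contained in $G'$. Let $\pi_F$ be a uniformizer of $F$, and let $\alpha^p-\alpha=\pi_F^{-1/p^i}$. Then $\alpha$ has degree $p$ over the perfection of $F$, and $\alpha^{p-1}$ has trace $-1$. For large $i$ the element $b'=-b\alpha^{p-1}$ lies in $\mathfrak b$. Since $b$ is a sum of $p$ conjugates of $b'$, we get $\rho(b)=p\rho(b')=0$.
\end{proof}

\begin{lemma}\label{almost}
Let $J\subset\Ainf$ be a $G_\infty$-stable ideal generated by one element that is a unit in $W$ and is not in $\ker\theta$.
\begin{enumerate}
\item Let $Z$ be a $p$-complete torsion free $G_\infty$-module with all $Z/p^m$ discrete, and let $Z\to T$ be an equivariant surjection. Then $u$ kills the cokernel of $(Z\ho J)^{G_\infty}\to(T\otimes J)^{G_\infty}$.
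\item If $M$ is a $(p,u)$-completed direct sum of copies of $\Ainf$, then $u$ kills $H^1_{\mathrm{cont}}(G_\infty,M)$.
\item The image of $(T\otimes J)^{G_\infty}$ under $\theta$ spans $T\otimes C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By almost purity for the perfection of $\kappa((u))$, a discrete or $u$-adically complete semilinear $\cO_{C^\flat}$-representation of $G_\infty$ has almost zero higher cohomology. By d\'evissage and passage to unions, the same holds for $M/(p^m,u^m)$, and for $M_0\otimes J$ with $M_0$ a discrete module killed by a power of $p$. In the resulting towers the transition maps on invariants are almost surjective, so their $R^1\varprojlim$ is almost zero. This gives (2). Applied to the kernel of $Z\to T$, it gives (1). Applied to $T\otimes EJ$, it shows that $(T\otimes J)^{G_\infty}\to(T\otimes\theta(J))^{G_\infty}$ is almost surjective. Finally $(T\otimes C)^{G_\infty}$ spans $T\otimes C$, as $C^{G_\infty}$ is perfectoid. This gives (3).
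\end{proof}

\section{Primitive Comparison for Quotients}\label{s3}

Multiplication defines a map $H\ho W\to H^n(Y_C,\WW)$, whose target is derived $p$-complete. We also extend $\lambda$ to $H\ho W\to T\otimes W$.

\begin{theorem}\label{primitive}
If the image of $x\in H\ho W$ in $H^n(Y_C,\WW)$ comes from $H^n(Y_C,\AAinf)$, then $\lambda(x)\in T\otimes\Ainf$.
\end{theorem}

We first show that an Artin--Schreier equation with a pole cannot be solved equivariantly. Note that $\varphi-1$ is bijective on $I$, so its kernel on $W/(p^mW+I)$ is $\Z/p^m$.

\begin{lemma}\label{AS}
Let $v\in W$. Suppose that for every $m$ there is a homomorphism $s\colon I\to W/(p^mW+I)$ which is equivariant for an open subgroup $G'\subset G$, vanishes on $u^lI$ for some $l$, and satisfies $(\varphi-1)s(c)=cv$. Then $v\in\Ainf$.
\end{lemma}

\begin{proof}
Otherwise $v=v_0+p^{m-1}v_1$ for some $m\geq1$, where $v_0\in\Ainf$ and the reduction $w\in C^\flat$ of $v_1$ has $|w|>1$. Take $s$ for this $m$. Modulo $p^{m-1}$ it is a $G'$-invariant homomorphism $I/u^lI\to\Z/p^{m-1}$. If this were nonzero, its image would have a quotient $\F_p$, contrary to Lemma \ref{trace}. Hence $s=p^{m-1}s_1$, where $s_1\colon\fm\to C^\flat/\fm$ is equivariant and $(\varphi-1)s_1(c)=cw$. On $w^{-1}\fm$ the map $s_1$ takes values in $\F_p$, so it vanishes there, again by Lemma \ref{trace}.

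On the disc $\mathfrak b=\{b:|b|^p<|w|\}$ define
\[
\rho(b)=b-s_1\big((b^p-b)/w\big)\in (C^\flat/\fm)^{\varphi=1}=\F_p .
\]
This is additive, vanishes on $\fm$, and has $\rho(1)=1$. Shrink $G'$ so that $|gw-w|\le1$ for $g\in G'$. Replacing $w$ by $gw$ then changes the argument of $s_1$ by an element of $w^{-1}\fm$. Thus $\rho$ is $G'$-invariant, which contradicts Lemma \ref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primitive}]
\textbf{Step 1}: cochains.
Cover each $Y_m$ by finitely many log affinoid perfectoid towers of rational localizations and finite Kummer \'etale maps \cite[Section 5.3]{DLLZ1}. Make the coverings compatible with the face maps by taking fiber products with the pullbacks of the coverings of all faces. Form the \v Cech nerves and base change to $C$. Applying $W(R^\flat)$, $W(R^{\flat+})$ and $W(R^{\flat\circ\circ})$ to the resulting perfectoid pairs $(R,R^+)$ gives total complexes $N\supset N^+\supset N^{++}$.

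By \cite[Theorem 5.4.3]{DLLZ1}, $N$ computes $R\Gamma(Y_C,\WW)$, and $N^+$ almost computes $R\Gamma(Y_C,\AAinf)$. The group $G$ acts continuously on $N/p^m$ for the topology with basis $u^lN^+/p^m$. We have $IN^+\subset N^{++}$, and $\varphi-1$ is bijective on $N^{++}$.

By Artin--Schreier theory, $H$ is the $n$-th cohomology of the fiber $K$ of $\varphi-1\colon N\to N$. Its module of $n$-cocycles is
\[
Z=\{(e,e')\in N^n\oplus N^{n-1}: de=0,\ (\varphi-1)e=de'\}.
\]
We regard $\lambda$ as a map on $Z$. Define $K^{++}$ in the same way from $N^{++}$, and put $\overline K_m=K/(p^mK+K^{++})$. The map $K/p^m\to\overline K_m$ is a quasi-isomorphism, and $H/p^m$ injects into $H^n(K/p^m)$. Therefore
\begin{equation}\label{small}
\text{$\lambda(z)\bmod p^m$ depends only on the image of $z\in Z$ in $\overline K{}^n_m$.}
\end{equation}

Extend the projections of $Z$ to $W$-linear maps $\pr_1,\pr_2$ on $Z\ho W$. Letting $\varphi$ act on $Z\ho W$ through $W$, we have
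\begin{equation}\label{phi}
\varphi(\pr_1b)=\pr_1(\varphi b)+d\,\pr_2(\varphi b).
\end{equation}
It suffices to prove the theorem for $u^{1/p^i}x$ for every $i$. So we may assume that $x\in Z\ho W$ and $\pr_1x=y+dh$, with $y$ a cocycle of $N^+$ and $h\in N^{n-1}$.

\textbf{Step 2}: a solution of the Artin--Schreier equation.
For $c\in I$ choose $b\in Z\ho W$ with $(\varphi-1)b=cx$. Such a $b$ exists, and is unique up to $Z$. By \eqref{phi},
\[
z(c,b)=\big(\pr_1b-(\varphi-1)^{-1}(cy),\ ch+\pr_2(\varphi b)\big)
\]
lies in $Z$, where the inverse is taken in $N^{++}$. Adding $z\in Z$ to $b$ adds $z$ to $z(c,b)$. Hence
\[
s(c)=\lambda(b)-\lambda(z(c,b))\in T\otimes W
\]
does not depend on $b$. It is additive in $c$, and $(\varphi-1)s(c)=c\lambda(x)$.

\textbf{Step 3}: equivariance modulo $p^m$.
Fix $m$, and write $x\equiv\sum_i z_i\otimes w_i$ modulo $p^m$, a finite sum with $z_i=(e_i,e_i')$. If $(\varphi-1)\beta_i=cw_i$, we may take $b\equiv\sum z_i\otimes\beta_i$. The image of $z(c,b)$ in $\overline K{}^n_m$ is then
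\[
\Big(\sum\beta_ie_i,\ ch+\sum\varphi(\beta_i)e_i'\Big).
\]
If $c\in u^lI$ with $l$ large, the $\beta_i$ can be chosen so small modulo $p^m$ that this image vanishes. By \eqref{small}, $s(c)$ is then zero modulo $p^m$ and $I$.

As $c$ runs through $I$, the $\beta_i$ stay in a bounded subset of $W/p^m$. For $g\in G$, solutions for $gc$ are given by $\beta_i'=g\beta_i+\eta_i$, where
\[
(\varphi-1)\eta_i=g(c)(w_i-gw_i).
\]
Choose the $\eta_i$ to tend to $0$ modulo $p^m$ as $g\to1$, uniformly in $c$, and let $b'$ correspond to the $\beta_i'$. The two components of $z(gc,b')-gz(c,b)$ in $\overline K{}^n_m$ are
\begin{gather*}
\sum\eta_ie_i+\sum g(\beta_i)(e_i-ge_i),\\
g(c)(h-gh)+\sum\varphi(\eta_i)e_i'+\sum g(\varphi\beta_i)(e_i'-ge_i').
\end{gather*}
They vanish for all $c$ once $g$ lies in a small enough open subgroup $G'$. Shrink $G'$ so that it acts trivially on $T/p^m$ and $\eta_i\in p^mW+I$. By \eqref{small}, $s(gc)\equiv gs(c)$ modulo $p^m$ and $I$ for $g\in G'$. Lemma \ref{AS} now applies to each coordinate of $\lambda(x)$.
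\end{proof}

\begin{definition}
Let $H^{\sat}\subset H^n(Y_C,\AAinf)$ be the set of classes $y$ whose image in $H^n(Y_C,\WW)$ is the image of some $x\in H\ho W$. It is a $G$-stable $\Ainf$-submodule, independent of $\lambda$.
\end{definition}

\begin{corollary}\label{extend}
The rule $y\mapsto\lambda(x)$ defines a $G$-equivariant $\Ainf$-linear map $\lambda\colon H^{\sat}\to T\otimes\Ainf$. If $y\in H^{\sat}$ maps to zero in $H^n(Y_C,\BB^{[0,j)})$, then $\lambda(y)\in V\otimes t^jB_{\dR}^+$.
\end{corollary}

\begin{proof}
If $x$ maps to zero in $H^n(Y_C,\WW)$, then Theorem \ref{primitive} gives $W\lambda(x)\subset T\otimes\Ainf$, so $\lambda(x)=0$. Thus the map is well defined. By quasi-compactness, $H^n(Y_C,\BB^{[0,j)})=H^n(Y_C,\AAinf/E^j)[1/p]$. So in the second assertion $p^ay=E^jy'$ for some $a$ and $y'$. As $E$ is a unit in $W$, the class $y'$ lies in $H^{\sat}$, and $p^a\lambda(y)=E^j\lambda(y')$.
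\end{proof}

\section{The Breuil--Kisin classes}\label{s4}

Call a class in $H^n(Y_C,\AAinf)$ a \emph{Breuil--Kisin class} if it comes from $H^n(\Delta)$ by \eqref{eval}.

\subsection{Normalized traces}

\begin{proposition}\label{span}
As $y$ runs through the Breuil--Kisin classes in $H^{\sat}$, the elements $\theta(\lambda(y))$ span $T\otimes C$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: cocycles with discrete Galois action.
Represent $\Delta$ by the $(p,u)$-completion $P$ of a bounded above complex of free $\fS$-modules. Morphisms out of $\Delta$ or $\varphi^*\Delta$ into such complexes are represented by chain maps, unique up to homotopy. In particular $\varphi$ acts on $P$. Let $\cO_{\mathcal E}\subset W$ be the $p$-completion of $\fS[1/u]$, and let $\cO^{\ur}\subset W$ be the union of its finite unramified extensions. Put
\[
P^+=P\ho_{\fS}\Ainf,\qquad P_W=\varprojlim_m\,(P^+/p^m)[1/u],\qquad P_{\ur}=\varprojlim_m\,P/p^m\otimes_{\fS}\cO^{\ur},
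\]
where the first completion is $(p,u)$-adic.

The inclusion $P_{\ur}\subset P_W$ induces a quasi-isomorphism on the fibers of $\varphi-1$. It suffices to check this modulo $p$. There $\varphi-1$ is bijective on $uP^+/p$, and also on the union of the modules $P/p\otimes u\cO_F$ over finite separable $F/\kappa((u))$. The quotients of $P_W/p$ and $P_{\ur}/p$ by these subcomplexes coincide.

By Theorem \ref{KY}(3), the module
\[
Z=\{(e,e')\in P_{\ur}^n\oplus P_{\ur}^{n-1}:de=0,\ (\varphi-1)e=de'\}
\]
therefore surjects $G_\infty$-equivariantly onto $H$. It is $p$-complete and torsion free, and each $Z/p^m$ is a discrete $G_\infty$-module. Let $\pr_1\colon Z\ho W\to P^n_W$ be the linear extension of the first projection. For $x\in Z\ho W$, the cocycle $\pr_1x$ represents the image of $x$ in $H^n(Y_C,\WW)$. This is clear on $Z\otimes W$, and follows in general from the universal property of the completion.

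\textbf{Step 2}: bounding the denominators.
By Theorem \ref{KY}(2), there is a chain map $P\to\varphi^*P$ whose composite with $\varphi^*P\to P$ is homotopic to $E^r$ on $\varphi^*P$. Extend scalars to $W$, divide by $E^r$, and undo the Frobenius twist. We obtain a $\varphi^{-1}$-semilinear chain map $\psi$ of $P_W$ and a homotopy $h$, both $G_\infty$-equivariant, such that
\[
\psi\varphi=1+dh+hd,\qquad \psi(P^+)\subset\varphi^{-1}(E)^{-r}P^+.
\]
Put $\ft=[\epsilon^{1/p}]-1$. As $\varphi(\ft)$ is a unit multiple of $E\ft$, we have
\[
\psi(u^{-a}\ft^{-r}P^+)\subset u^{-a/p}\ft^{-r}P^+ .
\]
Let $J=u\ft^r\Ainf$, an ideal as in Lemma \ref{almost}. The complex $Q=P_W/J^{-1}P^+$ is termwise $p$-complete and torsion free. The operator $\psi$ acts on it, and is locally nilpotent modulo $p$. So $1-\psi$ is bijective on $Q$.

For $(e,e')\in Z$ we have $(1-\psi)e=d(\psi e'-he)$. Hence the image of $e$ in $Q$ equals $df(e,e')$, where
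\[
f\colon Z\to Q^{n-1},\qquad f(e,e')=(1-\psi)^{-1}(\psi e'-he).
\]
This extends to an equivariant map $f\colon Z\ho J\to(P_W/P^+)^{n-1}$ with $\pr_1\equiv df$ modulo $P^+$. If $x\in(Z\ho J)^{G_\infty}$, then $uf(x)$ lifts to an invariant of $P_W$ by Lemma \ref{almost}(2). Consequently every $x\in u(Z\ho J)^{G_\infty}$ satisfies
\begin{equation}\label{integral}
\pr_1x=v+dw\quad\text{with } v\in(P^+)^{G_\infty},\ w\in P_W^{G_\infty}.
\end{equation}

\textbf{Step 3}: taking traces.
Every element of $W^{G_\infty}$ is uniquely a weakly convergent sum $\sum_a u^af_a$, where $a\in\Z[1/p]\cap[0,1)$ and $f_a\in\cO_{\mathcal E}$. Let $R$ send it to $f_0$. This map is continuous and $\cO_{\mathcal E}$-linear, and sends $\Ainf^{G_\infty}$ to $\fS$. Applied to coordinates, it gives a chain endomorphism of $P_W^{G_\infty}$ which sends $(P^+)^{G_\infty}$ into $P$.

Let $M$ be a discrete $G_\infty$-module killed by $p^m$. By \cite[A.1.2]{Fon90} and passage to unions,
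\[
(M\otimes W)^{G_\infty}=(M\otimes\cO^{\ur})^{G_\infty}\otimes_{\cO_{\mathcal E}}W^{G_\infty}.
\]
Thus $1\otimes R$ acts functorially on the left hand side. Taking limits over $m$, we get operators $R$ on $(Z\ho W)^{G_\infty}$ and $(T\otimes W)^{G_\infty}$ that commute with $\lambda$. Moreover $R$ commutes with $\pr_1$, because $\pr_1$ sends $(Z/p^m\otimes\cO^{\ur})^{G_\infty}$ into $P^n/p^m[1/u]$.

Now let $x\in u^2(Z\ho J)^{G_\infty}$, and put $x_a=R(u^{-a}x)$ for $a$ as above. Apply $R$ to the equation \eqref{integral} for $u^{-a}x$. It shows that $\pr_1x_a$ is cohomologous in $P_W$ to a cocycle of $P$. This cocycle defines a Breuil--Kisin class $y_a\in H^{\sat}$ with $\lambda(y_a)=\lambda(x_a)$. In $T\otimes W$ we have
\[
\lambda(x)=\sum_au^aR(u^{-a}\lambda(x))=\sum_au^a\lambda(y_a).
\]
By Corollary \ref{extend} every term lies in $T\otimes\Ainf$. So the series converges $(p,u)$-adically, and we may apply $\theta$ termwise. Thus $\theta(\lambda(x))$ lies in the $C$-span of the $\theta(\lambda(y_a))$. By Lemma \ref{almost}(1) and (3), the elements $\theta(\lambda(x))$ span $T\otimes C$.
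\end{proof}

\subsection{Galois orbits}

Since our cohomology groups need not be Hausdorff, we record Galois orbits in families. Let $\gamma$ be the automorphism of $Y_C\times G$ given by the action of $g$ on the fiber over $g$. For a class $y$ on $Y_C$, write $\gamma y$ for the class on $Y_C\times G$ obtained by pulling back and applying $\gamma$. Its fiber over $g$ is $gy$.

\begin{proposition}\label{orbit}
Let $y$ be the image under $\varphi$ of a Breuil--Kisin class, and let $j\ge1$. There are $g_1,\dots,g_j\in G$ and continuous functions $f_1,\dots,f_j\colon G\to\Q_p$ such that
\[
\gamma y=\sum_lf_l\cdot g_ly\quad\text{in } H^n(Y_C\times G,\BB^{[0,j)}).
\]
\end{proposition}

\begin{proof}
We use the standard self-product of the Breuil--Kisin log prism. Give $\fS[[v]]$ the Frobenius with $\varphi(1+v)=(1+v)^p$. Let $\fS'=\fS[[v]]\{v/E\}^\wedge$ be the prismatic envelope, a bounded prism by \cite[Proposition 3.13]{BS}. Give it the prelog structure $u^{\mathbb N}(1+v)^{\Z}$. The two maps $p_1,p_2\colon\fS\to\fS'$ with $p_1(u)=u$ and $p_2(u)=u(1+v)$ induce the same morphism of log formal schemes modulo $E$. So both induce maps $\Delta\to\Delta_{\fS'}$.

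Define $\iota\colon\fS'\to A_G$ over $\fS$ by $1+v\mapsto[\epsilon]^{\tau}$. Then $\iota p_1$ is the inclusion of constant functions, and $\iota p_2=\gamma\iota p_1$. Identify $\Delta_{\fS'}$ with $P\ho_{\fS,p_1}\fS'$ by Theorem \ref{KY}(1). By naturality of \eqref{eval}, the class $\gamma y$ comes from a cocycle of this complex through
\[
\varphi\otimes\iota\varphi\colon P\ho_{\fS}\fS'\longrightarrow P\ho_{\fS}A_G .
\]

The functions $G\to B^{[0,j)}$ of the form $\sum_{b<j}\beta_b\,t^b\tau^b$, with constants $\beta_b\in B^{[0,j)}$, form a closed $\Q_p$-algebra. It contains $[\epsilon]^{p^l\tau}=\exp(p^l\tau t)$. Since $\theta(\varphi^lE)\ne0$ for $l\ge1$, it also contains
\[
\iota\varphi^l(v/E)=([\epsilon]^{p^l\tau}-1)/\varphi^l(E)\qquad(l\ge1).
\]
The ring $\fS'$ is topologically generated over $\fS$ by the iterates of $\delta$ on $v/E$, and these are polynomials over $\Q$ in the $\varphi^l(v/E)$ with $l\ge0$. Hence, modulo $t^j$, the image of $\iota\varphi$ consists of polynomials in $\tau$ of degree less than $j$.

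The set $\tau(G)$ is infinite. Choose $g_1,\dots,g_j$ with distinct values $\tau(g_l)$, and let $f_l$ be the corresponding Lagrange polynomials in $\tau$. Then $\iota\varphi=\sum_lf_l\cdot(\mathrm{ev}_{g_l}\circ\iota\varphi)$ as maps $\fS'\to\mathrm{Cont}(G,B^{[0,j)})$. Applying this identity to our cocycle proves the proposition.
\end{proof}

\section{The period sheaves}\label{s5}

Let $\Omega$ be the total complex of global logarithmic forms on $Y$. It is a bounded complex of $k$-Banach spaces. Its Hodge filtration is termwise split, with jumps in some interval $[0,e]$. Put $H_{\dR}=H^n(\Omega)$, with the induced filtration, and
\[
F^a=\sum_i\Fil^i\Omega\ho_kt^{a-i}B^+_{\dR}.
\]
Then $\Omega\ho_kt^aB^+_{\dR}\subset F^a\subset\Omega\ho_kt^{a-e}B^+_{\dR}$.

\begin{lemma}\label{poincare}
For profinite sets $S$ there are quasi-isomorphisms
\[
R\Gamma(Y_C\times S,\BB^{[a,b)})\cong\mathrm{Cont}(S,F^a/F^b),
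\]
natural in $S$, $a$ and $b$, and equivariant for $\mathrm{Cont}(S,G)$.
\end{lemma}

\begin{proof}
The logarithmic Poincar\'e lemma \cite[Corollary 2.4.2]{DLLZ2} gives a filtered resolution of $\BB_{\dR}$ by $\cO\BB_{\dR,\log}\otimes\Omega^\bullet(\log D)$. The right hand side maps naturally to the global sections of $\Fil^a/\Fil^b$ of this resolution. Pass to graded pieces and use Tate acyclicity. We are reduced to showing that
\[
\mathrm{Cont}(S,\cO(Y_0)\ho_kC)\to R\Gamma(Y_{0,C}\times S,\gr^0\cO\BB_{\dR,\log})
\]
is a quasi-isomorphism for an affinoid $Y_0$ with a toric chart. For $S$ a point this is \cite[Proposition 3.3.3]{DLLZ2}; see also \cite[Section 6]{LP}.

On the toric tower, $\gr^0\cO\BB_{\dR,\log}$ is a polynomial ring over $\widehat\cO$. Filter it by degree and take continuous cochains for the Galois group of the tower. This writes the cone of the displayed map as $\varinjlim_r\mathrm{Cont}(S,K_r)$, for complexes of Banach spaces $K_r$ independent of $S$. We know that $\varinjlim K_r$ is acyclic.

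Fix $q$ and $r$. The Banach space $Z^q(K_r)$ is then the union, over $r'\geq r$, of the images of the Banach spaces
\[
\{(z,w)\in Z^q(K_r)\times K_{r'}^{q-1}:z=dw\text{ in }K^q_{r'}\}.
\]
By Baire's theorem and the open mapping theorem, one of them surjects onto $Z^q(K_r)$. This surjection has a continuous section. Hence the cone is acyclic for every $S$.
\end{proof}

Define
\[
\cH=\varprojlim_b\varinjlim_aH^n(Y_C,\BB^{[a,b)}),
\]
and let $\Fil^b\cH$ be the kernel of the projection to the $b$-th term. This is a separated filtered $B_{\dR}$-vector space with a $G$-action. Closures in $\cH$ refer to this filtration. Lemma \ref{poincare} gives a filtered map $H_{\dR}\otimes_kB_{\dR}\to\cH$, where the tensor product is algebraic.

\begin{lemma}\label{strict}
The map $H_{\dR}\otimes_kB_{\dR}\to\cH$ is injective and strict for the filtrations.
\end{lemma}

\begin{proof}
Write an element as a finite sum $\sum\omega_l\otimes b_l$, where $b_l$ has $t$-adic order $o_l$ and the leading terms of the $b_l$ are linearly independent over $k$. Suppose that its image lies in $\Fil^b\cH$, so that it vanishes in $H^n(F^a/F^b)$ for some $a\ll0$.

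Fix $l$. By the Hahn--Banach theorem there is a continuous $k$-linear form $\rho$ on $t^{a-e}B^+_{\dR}/t^{o_l+1}B^+_{\dR}$ which takes $b_l$ to $1$ and the other $b_{l'}$ to $0$. The chain map $1\otimes\rho\colon F^a\to\Omega$ sends $F^b$ into $\Fil^{b-o_l}\Omega$. Hence $\omega_l\in\Fil^{b-o_l}H_{\dR}$. This proves strictness, and letting $b$ grow proves injectivity.
\end{proof}

Let $\cH^{\alg}$ be the closure of $H_{\dR}\otimes_kB_{\dR}$ in $\cH$. By Lemma \ref{strict},
\begin{equation}\label{graded}
\gr^a\cH^{\alg}=\bigoplus_i\gr^iH_{\dR}\otimes_kC(a-i),
\end{equation}
again with algebraic tensor products.

\begin{proposition}\label{algebraic}
Every Breuil--Kisin class maps into $\cH^{\alg}$.
\end{proposition}

\begin{proof}
By Theorem \ref{KY}(2), $E^rH^n(\Delta)\subset\fS\cdot\varphi(H^n(\Delta))$. Since $\cH^{\alg}$ is a $B_{\dR}$-subspace, it suffices to treat a class $y$ as in Proposition \ref{orbit}. Fix $j$ and put $B'=B^{[-e,j-e)}$. By Lemma \ref{poincare}, $y$ gives a class $\bar y\in H^n(\Omega\ho_kB')$. It is enough to show that $\bar y$ comes from $H_{\dR}\otimes_kB'$. Indeed, $y$ then lies in $H_{\dR}\otimes B_{\dR}+\Fil^{j-e}\cH$ for every $j$.

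By Proposition \ref{orbit}, the $\Q_p$-span $M$ of the orbit of $\bar y$ is finite dimensional, and $\gamma m\in\mathrm{Cont}(G,\Q_p)\otimes M$ for all $m\in M$. Thus $M$ is a continuous representation. Put $L=M^\vee\otimes B'$. The inclusion of $M$ is a class $\mu\in H^n(\Omega\ho_kL)$ with $\gamma\mu=\mu$. In other words, $\mu$ is killed by $1\otimes\partial$, where $\partial\colon L\to\mathrm{Cont}(G,L)$ is the coboundary map.

By Sen's theory \cite{Sen} and d\'evissage, $H^0(G,L)$ and $H^1(G,L)$ are finite dimensional over $k$. So $\partial$ has closed image. Closed subspaces of $k$-Banach spaces are complemented, so we can write $\mathrm{id}_L=q+\sigma\partial$, with $q$ and $\sigma$ continuous and $k$-linear and $q(L)=L^G$. Therefore $\mu=(1\otimes q)\mu$ comes from $H_{\dR}\otimes_kL^G$. Evaluating at $\bar y\in M$ gives the claim.
\end{proof}

\section{Comparisons}\label{s6}

\subsection{The period map}

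Let $\cS\subset\cH$ be the closure of the image of $H^{\sat}[1/pE]$. It is a $G$-stable $B_{\dR}$-subspace. Put
\[
\Sigma=\cS\cap H_{\dR}.
\]
Neither space depends on $\lambda$.

\begin{lemma}\label{period}
The map of Corollary \ref{extend} induces a filtered, $G$-equivariant, $B_{\dR}$-linear map $\lambda\colon\cS\to V\otimes B_{\dR}$.
\end{lemma}

\begin{proof}
Suppose that $y\in H^{\sat}$ maps into $\Fil^j\cH$ with $j>0$. Then $y$ vanishes in $H^n(Y_C,\BB^{[-a,j)})$ for some $a\ge0$, so $E^ay$ vanishes in $H^n(Y_C,\BB^{[0,a+j)})$. Corollary \ref{extend} gives $\lambda(y)\in V\otimes t^jB^+_{\dR}$. Hence $\lambda$ factors through a filtered map on the image of $H^{\sat}[1/pE]$. It extends to $\cS$ by continuity.
\end{proof}

Restricting to $\Sigma$ gives a filtered map $\lambda_{\dR}\colon\Sigma\to D_{\dR}(V)$.

\begin{theorem}\label{diagram}
For a standard diagram $Y$, the representation $V$ is de Rham, and $\lambda_{\dR}(\Sigma\cap\Fil^iH_{\dR})=\Fil^iD_{\dR}(V)$ for all $i$.
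\end{theorem}

\begin{proof}
Put $M=\cS\cap\cH^{\alg}$, a closed $G$-stable $B_{\dR}$-subspace of $\cH$. By Tate \cite{Tate}, the semilinear representations $C(i)$ are pairwise nonisomorphic and have endomorphism ring $k$. So \eqref{graded} is semisimple, and there are $k$-subspaces $M_i\subset\gr^iH_{\dR}$ such that
\[
\gr^aM=\bigoplus_iM_i\otimes_kC(a-i)\quad\text{for all }a.
\]

We claim that every $\bar\omega\in M_i$ lifts to $\Sigma\cap\Fil^i$. Choose lifts $\omega\in\Fil^iH_{\dR}$ and $m\in\Fil^iM$. Suppose that $m-\omega\in\Fil^a\cH$ for some $a>i$. Since $\omega$ is invariant and $M$ is $G$-stable, the class of $m-\omega$ lies in
\[
(\gr^a\cH^{\alg}/\gr^aM)^G=\gr^aH_{\dR}/M_a .
\]
So after changing $\omega$ by an element of $\Fil^aH_{\dR}$ and $m$ by an element of $\Fil^aM$, we have $m-\omega\in\Fil^{a+1}\cH$. Since $\Fil^aH_{\dR}=0$ for $a>e$, the class $\omega$ eventually stops changing. It then lies in the closure of $M$, which is $M$. This proves the claim.

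By Propositions \ref{span} and \ref{algebraic}, the map $\gr^0\lambda\colon\gr^0M\to V\otimes C$ is surjective. By semisimplicity, $V$ is Hodge--Tate and $M_i$ surjects onto $(V\otimes C(i))^G$. By the claim, the composite
\[
\Sigma\cap\Fil^i\xrightarrow{\ \lambda_{\dR}\ }\Fil^iD_{\dR}(V)\to\gr^iD_{\dR}(V)\hookrightarrow(V\otimes C(i))^G
\]
is surjective for every $i$. Hence $\dim_kD_{\dR}(V)=\dim_{\Q_p}V$. Moreover $\lambda_{\dR}$ is surjective on graded pieces, and therefore on each step of the finite filtrations.
\end{proof}

\subsection{Proof of the Comparison}\label{s62}

\begin{proof}[Proof of Theorem \ref{main}]
The definitions of $H^{\sat}$, $\cH$, $\cS$ and $\Sigma$ make sense for $(X,D)$ itself and involve no choice of covering. Here the Poincar\'e lemma supplies the map from logarithmic de Rham cohomology to $\cH$.

Choose a finite Galois extension $k'/k$ and a hypercovering $Y$ of $X_{k'}$ as in Lemma \ref{cover}(1). By \'etale descent, $X_{k'}$ and $Y$ have the same groups $H$, $H^{\sat}$, $\cH$ and $\cS$, and the same filtered de Rham cohomology in degree $n$. So Lemma \ref{period} and Theorem \ref{diagram} apply to $X_{k'}$. The map $\lambda\colon\cS\to V\otimes B_{\dR}$ is equivariant for all of $G$, by its definition. Taking $\mathrm{Gal}(k'/k)$-invariants proves (1) and (2). For (3), take $Q^i=\gr^iD_{\dR}(V)$. It is a quotient of $\gr^i\Sigma\subset E_\infty^{i,n-i}$.

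Suppose that $X$ is proper, and let $V=H^n_{\et}(U_C,\Z_p)[1/p]$. The primitive comparison theorem gives $H^n(X_C,\BB^{[a,b)})=V\otimes B^{[a,b)}$; see \cite[Section 7]{LP} or \cite[Section 3.6]{DLLZ2}. Thus $\cS=\cH=V\otimes B_{\dR}$, and $\lambda$ is the identity on it. So $\Sigma$ is the whole de Rham cohomology group, and $\lambda_{\dR}$ is bijective.
\end{proof}

In the proper case, $\lambda_{\dR}$ is therefore inverse to the isomorphism of Theorem \ref{LP}. Lemma \ref{poincare} for $[a,b)=[0,1)$ gives $\dim V=\sum_i\dim E_1^{i,n-i}$, so the degeneration of \eqref{ss} follows as well.

\begin{proof}[Proof of Theorem \ref{singular}]
Being de Rham can be checked after a finite extension of $k$. Apply Lemma \ref{cover}(2) and Theorem \ref{diagram}.
\end{proof}

\subsection{Sharpness}

\begin{example}[Subrepresentations]\label{ex:sub}
Let $X$ be the closed unit disc with coordinate $z$. For small $c\in C$, take the Kummer class of $\exp(cz)$. This extends to a $\Q_p$-linear equivariant map
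\[
C\to H^1_{\et}(X_C,\Z_p(1))[1/p].
\]
It is injective. Indeed, if $c$ is in the kernel, then for some $a$ the unit $\exp(p^acz)$ is a $p^m$-th power for all $m$. So $\exp(p^{a-m}cz)$ converges on $X_C$ for all $m$, which forces $c=0$.

Now let $k$ be the unramified quadratic extension of $\Q_p$. Let $\chi$ be the pro-$p$ part of a Lubin--Tate character of $k$, and let $s\in\Z_p\setminus\Z$. Over $\Q_p$, the representation $k(\chi^s)$ is irreducible of dimension $2$, with Sen weights $0$ and $s$. The weight $0$ gives a nonzero equivariant map to $C$ \cite{Sen}, and this map is injective. Thus $H^1_{\et}(X_C,\Z_p)[1/p]$ has a finite dimensional subrepresentation that is not Hodge--Tate. So ``quotient'' cannot be replaced by ``subrepresentation'' in our theorems.
\end{example}

\begin{example}[Quasi-compactness]\label{ex:qc}
Let $T$ be any finite free $\Z_p$-module with a continuous $G$-action. Let $X_m$ be the finite \'etale $k$-space with $X_m(C)=T/p^m$, and let $X=\coprod_mX_m$. Then $H^0_{\et}(X_C,\Z_p)$ is the module of all functions $f\colon X(C)\to\Z_p$. Lift the element $\sum_{x\in X_m(C)}f(x)x$ of $T/p^m$ to the compact group $T$, and take the limit along a fixed nonprincipal ultrafilter on the indices $m$. The limit does not depend on the lifts. This defines an equivariant $\Z_p$-linear surjection $H^0_{\et}(X_C,\Z_p)\to T$. So both theorems fail for smooth spaces that are not quasi-compact.
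\end{example}

\end{document}
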